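\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\renewenvironment{proof}[1][\proofname]{\medskip\noindent{\bfseries #1: }}{\hfill$\blacksquare$\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mc}{\mathrm{maxcut}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Had}{\mathrm{Had}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Non-deterministic Property Testing in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Vesztergombi showed that colorings used as certificates add no power to testers of dense graphs, and observed that this is false for graphs of bounded degree. We prove that for verifiers which explore the input by moving to random neighbors, small degree is the only obstacle. In every $n$-vertex graph of average degree $d$, the largest acceptance probability over all colorings of the vertices and edges can be estimated from the subgraph induced by $O(n/d)$ random vertices. Nothing is assumed about the degree sequence or the structure of the graph. A special case solves a problem of Zhao on the maximum cut of a random induced subgraph, with the optimal dependence on the error.

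We also find where this phenomenon stops. It fails once the verifier may close a triangle. For constraints on $r$ vertices, the degree that is needed is governed by the best $(r-1)$-query locally decodable codes, and for $r=3$ it is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph property is non-deterministically testable if it can be tested once the graph is supplied with a suitable coloring. Lov\'asz and Vesztergombi \cite{LV} proved that for dense graphs such a certificate can always be dispensed with. Their proof uses graph limits, and Gishboliner and Shapira \cite{GS} gave an effective proof using the regularity lemma. For the related problem of estimating the distance to a testable property, polynomial bounds were recently obtained by Carenini and Seth \cite{CS}. The common thread in these results is that a good certificate for a random induced subgraph implies a good certificate for the whole graph.

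It is pointed out in \cite{LV} that nothing of the kind holds when the degrees are bounded: a local tester cannot tell an expander from two disjoint copies of it, while a $2$-coloring certifies the difference. This paper is about the graphs between the two extremes. We will work with the following verifiers, which model a bounded number of requests for a random edge or a random neighbor.

\begin{definition}\label{def:verifier}{\bf (Verifier)}
A {\em verifier} $\cV$ consists of a forest $T$ on $[t]$ with no isolated vertices, integers $L$ and $k$, and a function $f$ with values in $[0,1]$. Its input is a graph $G$ whose vertices and edges carry {\em labels} from $[L]$ (so $L=1$ for ordinary graphs). A {\em certificate} is a coloring of the vertices and edges of $G$ with $k$ colors. The verifier picks a random homomorphism $\phi:T\to G$ by sending one vertex of each component of $T$ to a vertex chosen with probability proportional to its degree, and then sending every other vertex to a uniformly random neighbor of the image of its parent. It accepts with probability $f$, evaluated at the labels and colors of the images of the vertices and edges of $T$.

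The {\em value} $\val_{\cV}(G)$ is the maximum acceptance probability over all certificates. If $G$ has no edges then the value is $0$.
\end{definition}

Throughout, $G$ has $n$ vertices, $m=e(G)$ edges and average degree $\bar d=2m/n$. We let $V_p$ contain each vertex independently with probability $p$, and write $G_p$ for the subgraph induced by $V_p$. Our main result is the following.

\begin{theorem}\label{theo:main}
For every verifier $\cV$ there are $C,c>0$ such that every labeled graph $G$ with $m\geq 1$ and every $0<p\leq 1$ satisfy
$$
\E\,\bigl|\val_{\cV}(G_p)-\val_{\cV}(G)\bigr|\leq C\,(p\bar d)^{-c}\;.
$$
If $\cV$ ignores the colors of the edges, then one can take $c=1/2$.
\end{theorem}

In other words, it is enough that the sample has large average degree. Call $G$ $\epsilon$-far from a property if at least $\epsilon m$ edge modifications are needed to satisfy it. Markov's inequality turns Theorem \ref{theo:main} into a tester which uses no certificate.

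\begin{corollary}\label{cor:test}
Suppose that $\val_{\cV}(G)\geq 2/3$ for every $G$ satisfying ${\cal P}$, and $\val_{\cV}(G)\leq 1/3$ for every $G$ that is $\epsilon$-far from ${\cal P}$. Then there is $M=M(\cV)$ such that, among graphs of average degree at least $d$, the two cases are distinguished with probability at least $2/3$ by taking $p=\min\{1,M/d\}$ and checking whether $\val_{\cV}(G_p)\geq 1/2$.
\end{corollary}

Theorem \ref{theo:main} is of interest already when $T$ is a single edge. The survey \cite{GS2} records the following problem of Yufei Zhao. Is it true that if $m\geq Mn$, for $M=M(\epsilon)$, then with high probability the ratio between the maximum cut and the number of edges is the same in $G$ and $G_{1/2}$, up to $\epsilon$? As noted there, the sampling theorems for dense graphs \cite{AVKK,RV} give a positive answer when $m\geq n^{1.8}$. Graphs and constraint systems whose degrees are essentially equal were treated in \cite{FS,BHHS}, and \cite{BDV} handles arbitrary degrees by sampling with degree-dependent probabilities and reweighting. For this problem we prove a more explicit bound.

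\begin{definition}\label{def:csp}{\bf (Constraint system)}
A {\em constraint system} over $[q]$ on an $r$-uniform hypergraph $H$ assigns a function $f_e:[q]^e\to[0,1]$ to each edge $e$. We write $\opt(H)$ for the maximum of $\sum_e f_e(\sigma|_e)$ over all $\sigma:V(H)\to[q]$. The induced subhypergraph $H_p$ inherits its constraints from $H$.
\end{definition}

\begin{theorem}\label{theo:csp}
Every constraint system over $[q]$ on a graph $G$ satisfies
$$
0\leq p^{-2}\,\E\,\opt(G_p)-\opt(G)\leq q\sqrt{\frac{2(1-p)}{p}}\,\sum_{v}\sqrt{d(v)}\;.
$$
In particular, if $m\geq Mn$, $0<\epsilon<1$ and $M\geq 1024/\epsilon^2$, then with probability at least $1-4e^{-\epsilon^2M/1024}$,
$$
\left|\frac{\mc(G_{1/2})}{e(G_{1/2})}-\frac{\mc(G)}{e(G)}\right|\leq\epsilon\;.
$$
\end{theorem}

Neither the order $1/\epsilon^2$ here nor the exponent $1/2$ in Theorem \ref{theo:main} can be improved. To see this, take $K_{d,N}$ together with $N/d$ disjoint copies of $K_d$, where $N$ is huge, $p\leq 1/2$ and $pd$ is large. The number of sampled vertices in the small side of $K_{d,N}$ has relative fluctuations of order $(pd)^{-1/2}$, and hence so does the proportion of the edges of $G_p$ that lie in a maximum cut.

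The verifiers of \cite{LV} see all the pairs among the vertices they sample, so Theorem \ref{theo:main} does not contain the dense theorem. This is unavoidable. Say that a verifier {\em closes cycles} if for every $i,j\in[t]$ it also sees whether $\phi(i)\phi(j)$ is an edge and, if so, its label and color.

\begin{theorem}\label{theo:cycle}
There are $\delta>0$ and a cycle-closing verifier $\cV$ with $T=K_{1,3}$ such that for every $d\geq 2$ there is a labeled graph $G$ of minimum degree at least $d$ with $\val_{\cV}(G)\leq 1-\delta$, while $\val_{\cV}(G_{1/2})=1$ with probability tending to $1$ as $d\to\infty$.
\end{theorem}

Our last result concerns Zhao's problem for hypergraphs, where the answer turns out to be a question in coding theory.

\begin{definition}\label{def:code}{\bf (Locally decodable code)}
Let $K_s(n,\gamma)$ be the largest $k\leq n$ for which there are matchings $M_1,\ldots,M_k$ of $s$-subsets of $[n]$, signs $\chi_i(e)$, and a map $C:\{\pm1\}^k\to\{\pm1\}^n$ such that, for a uniformly random $b$,
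\begin{equation}\label{eq:code}
\E\sum_{i=1}^k b_i\sum_{e\in M_i}\chi_i(e)\prod_{u\in e}C(b)_u\geq\gamma kn\;.
\end{equation}
\end{definition}

Up to the values of the constants, this is the largest message length of a binary $s$-query locally decodable code of length $n$; see \cite{KT} and \cite{BDG} for the two directions. Call a hypergraph {\em thin} if every two vertices lie in at most two edges.

\begin{theorem}\label{theo:hyper}
Let $r\geq 2$.
\begin{enumerate}
\item For every $q$ and $\epsilon>0$ there are $A$ and $\gamma>0$ with the following property. If $H$ is a thin $r$-uniform hypergraph with $n$ vertices and $m\geq (K_{r-1}(An,\gamma)+A)n$ edges, then every constraint system over $[q]$ on $H$ satisfies $\E\,|2^r\opt(H_{1/2})-\opt(H)|\leq\epsilon m$.
\item If $k=K_{r-1}(n,\gamma)\geq 1$, then there is a Boolean constraint system on a thin $r$-uniform hypergraph $H$, with $N\leq 4n^2$ vertices and $m\geq\gamma kN$ edges, such that $2^r\,\E\,\opt(H_{1/2})\geq\opt(H)+\gamma m/4$.
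\end{enumerate}
In particular, for $r=3$ and small fixed $\epsilon$, the average degree that guarantees the conclusion of the first item is $\Theta(\log n)$.
\end{theorem}

So for triples no constant degree is enough, in contrast with the essentially regular case \cite{BHHS}. We do not determine the threshold for $r\geq4$. By Theorem \ref{theo:hyper}, doing so for $r=4$ would essentially settle the length of $3$-query codes, for which the known bounds are very far apart \cite{E,AGKM}.

The usual proofs of sampling theorems describe a good assignment by a few ``seed'' vertices and take a union bound over the descriptions. With irregular degrees, the seeds can far outnumber the vertices that carry most of the weight. We use no union bound. Instead we show, one vertex at a time, that deleting vertices at random helps the optimum no more than adding a small random vector to each of them (Lemma \ref{compare}). The rest of the paper is arranged as follows. Section \ref{sec:tools} collects the known results we use and states our technical lemmas. The four theorems are deduced from these in Section \ref{sec:proof}, and the lemmas are proved in Section \ref{sec:aux}.

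\section{Tools and Preliminary Lemmas}\label{sec:tools}

The letter $\xi$, with any subscripts, always denotes independent uniform signs, and $\bxi$ denotes a vector of such signs. We use three standard inequalities. Suppose $X$ is a function of independent variables, and changing the $v$-th variable changes $X$ by at most $c_v$. Then $\mathrm{Var}(X)\leq\sum c_v^2$ and $\Pr(|X-\E X|\geq\lambda)\leq 2\exp(-2\lambda^2/\sum c_v^2)$; see \cite{BLM}. If $A_1,\ldots,A_k$ are symmetric $n\times n$ matrices of spectral norm at most $1$, then $\E\|\sum\xi_iA_i\|\leq\sqrt{2k\ln(2n)}$; see \cite{T}.

The proof of Theorem \ref{theo:cycle} uses the existence of assignment testers. We need no bound on their size.

\begin{lemma}\label{pcp}{\bf (\cite{D})}
There are a finite alphabet $\Sigma\supseteq\{0,1\}$ and $\delta_0>0$ such that for every non-empty ${\cal L}\subseteq\{0,1\}^X$ there is a list of constraints, each on two distinct variables of a set $U\supseteq X$, with the following property. Every $a\in{\cal L}$ extends to an assignment in $\Sigma^U$ satisfying all the constraints. If $a\in\{0,1\}^X$ has relative Hamming distance $\rho$ from ${\cal L}$, then every extension of $a$ violates at least a $\delta_0\rho$ fraction of them.
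\end{lemma}

The next lemma is the basic step in Maurer's vector version \cite{M} of the contraction principle of Ledoux and Talagrand \cite{LT}. Its short proof is included in Subsection \ref{subsec:compare}.

\begin{lemma}\label{contract}{\bf (\cite{M})}
Let $B,H:\Omega\to\R$ and $h:\Omega\to\R^q$ be bounded, and suppose that $|H(\tau)-H(\tau')|\leq\|h(\tau)-h(\tau')\|_\infty$ for all $\tau,\tau'\in\Omega$. Then
$\E\sup(B+\xi H)\leq\E\sup(B+\langle\bxi,h\rangle)$.
\end{lemma}

We now state the lemma on which all our upper bounds rest. For $\sigma:V\to[q]$, let $x^\sigma\in(\R^q)^V$ be the point whose $v$-th entry is the $\sigma(v)$-th unit vector. Put $w_v=1/p$ if $v\in V_p$ and $w_v=0$ otherwise, and write $wx=(w_vx_v)_{v\in V}$. Let $w'$ be an independent copy of $w$, and set
$$
s_v=|w_v-w'_v|,\qquad Z_v=s_v\,\bxi_v\in\R^q\;.
$$
Note that $s_v\leq 1/p$ and $\E s_v^2=2(1-p)/p$.

\begin{lemma}\label{compare}{\bf (Comparison lemma)}
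Let $F:(\R^q)^V\to\R$ be affine in each $x_v$ separately, and put
$$
M=\max_\sigma F(x^\sigma),\qquad M_p=\max_\sigma F(wx^\sigma),\qquad
\Delta=\E\max_\sigma\bigl(F(x^\sigma+Z)-F(x^\sigma)\bigr)\;.
$$
Then $M\leq\E M_p\leq M+\Delta$. If changing $w_v$ alone never changes $F(wx^\sigma)$ by more than $c_v$, then also $\E|M_p-M|\leq\Delta+(\sum_v c_v^2)^{1/2}$.
\end{lemma}

We turn to the random homomorphism of Definition \ref{def:verifier}. If $T$ has $\kappa$ components, then its distribution is
\begin{equation}\label{eq:pi}
\pi_G(\phi)=(2m)^{-\kappa}\prod_{i\in[t]}d(\phi(i))^{1-\deg_T(i)}\;.
\end{equation}
This does not depend on the choice of the roots. Hence $\phi(i)=v$ with probability $\pi(v)=d(v)/2m$, every edge of $T$ is mapped to a uniformly random oriented edge, and given $\phi(i)$ the branches of $T$ at $i$ are independent. From $d(v)\leq n$ and the Cauchy--Schwarz inequality, summing over the non-isolated vertices, we get
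\begin{equation}\label{eq:basic}
\pi(v)\leq\frac{1}{\bar d},\qquad \sum_v\frac{\pi(v)}{d(v)}\leq\frac{1}{\bar d},\qquad \sum_v\frac{\pi(v)}{\sqrt{d(v)}}\leq\frac{1}{\sqrt{\bar d}}\;.
\end{equation}
Put $\eta(G)=\min\{1,\bar d^{-1/2}\}$. If $G$ has no edges we set $\eta(G)=1$ and $\pi_G=0$. The next three lemmas are proved in Subsection \ref{subsec:walks}.

\begin{lemma}\label{edges}
If $p\bar d\geq1$ then $\E\,|e(G_p)/(p^2m)-1|\leq 3(p\bar d)^{-1/2}$. For every $p$ we have $\E\,\eta(G_p)\leq 8(p\bar d)^{-1/2}$.
\end{lemma}

\begin{lemma}\label{walk}
The map $\phi$ fails to be injective with probability at most $t^2\eta(G)$. Moreover, let $\rho\in[1/4,1]$, and put $\lambda(\phi)=\rho^{-t}\pi_G(\phi)$ if $\phi$ is injective with image in $V_\rho$, and $\lambda(\phi)=0$ otherwise. Then
$\E\sum_\phi|\pi_{G_\rho}(\phi)-\lambda(\phi)|=O_t(\eta(G))$.
\end{lemma}

\begin{lemma}\label{product}
Let $E_1,\ldots,E_\ell\subseteq E(G)$, put $(P_jg)(v)=\frac{1}{d(v)}\sum_{u:uv\in E_j}g(u)$, and let $|\theta_v|\leq1$. Then
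$$
\E\sup_{g_1,\ldots,g_\ell:V\to[-1,1]}\ \sum_v\pi(v)\,\theta_v\,\xi_v\prod_{j=1}^{\ell}(P_jg_j)(v)\leq\ell^2\,\bar d^{-1/2}\;.
$$
\end{lemma}

The following lemma, proved in Subsection \ref{subsec:color}, replaces the colors of the edges by colors of the vertices. A reduction of this kind, for dense graphs and by a different argument, is also a key step in \cite{CS}.

\begin{lemma}\label{color}
For every verifier $\cV$ there is $D\geq 1$ with the following property. For every $\gamma\in(0,1)$ there is a verifier $\cV'$, with the same $T$ and $L$, which ignores the colors of the edges, uses $q\leq k(2/\gamma^2)^{2D}$ colors, and satisfies $|\val_{\cV}(G)-\val_{\cV'}(G)|\leq O_{\cV}(\gamma)+t^2\eta(G)$ for every $G$.
\end{lemma}

Our final lemma extracts a code from a large Rademacher average. The link between the two notions is due to Bri\"et, Dvir and Gopi \cite{BDG}; the point here is to allow arbitrary degrees. The proof is in Subsection \ref{subsec:code}.

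\begin{lemma}\label{code}
Let $H$ be a thin $r$-uniform hypergraph with $n$ vertices and $m\geq n$ edges, each ordered as $e=(e_1,\ldots,e_r)$. Suppose that $|c_e|\leq1$, $\beta>0$ and
\begin{equation}\label{eq:rad}
\E\max_{y_2,\ldots,y_r:V\to[-1,1]}\ \sum_e c_e\,\xi_{e_1}\prod_{l=2}^r y_l(e_l)\geq\beta m\;.
\end{equation}
Then $K_{r-1}(An,\beta/2A)\geq\lfloor m/n\rfloor$ for every integer $A\geq 8r^2/\beta$.
\end{lemma}

\section{Proofs of the Main Results}\label{sec:proof}

We begin with Theorem \ref{theo:csp}, which shows Lemma \ref{compare} at work in the simplest setting.

\begin{proof}[Proof (of Theorem \ref{theo:csp})]
Apply Lemma \ref{compare} to $F(x)=\sum_{uv\in E}\sum_{a,b}f_{uv}(a,b)\,x_{u,a}x_{v,b}$. Then $M=\opt(G)$ and $M_p=p^{-2}\opt(G_p)$. We have
$$
F(x^\sigma+Z)-F(x^\sigma)=\sum_u\zeta_u(\sigma(u))+F(Z),\qquad
\zeta_u(a)=\sum_{v\sim u}\sum_b f_{uv}(a,b)Z_{v,b}\;.
$$
Here $\E F(Z)=0$. The variables $Z_{v,b}$ are orthogonal, so $\E\,\zeta_u(a)^2\leq 2q\,d(u)(1-p)/p$. Hence $\E\max_a\zeta_u(a)\leq(\sum_a\E\,\zeta_u(a)^2)^{1/2}\leq q\sqrt{2d(u)(1-p)/p}$, and summing over $u$ gives the first assertion.

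For the second one, take $q=2$ and $p=1/2$, and suppose $m\geq Mn$. As $\sum\sqrt{d(v)}\leq\sqrt{2mn}$, we get $|4\,\E\,\mc(G_{1/2})-\mc(G)|\leq 4m/\sqrt M\leq\epsilon m/8$. Adding or removing $v$ changes each of $\mc(G_{1/2})$ and $e(G_{1/2})$ by at most $d(v)$, and $\sum d(v)^2\leq 2mn$. So with probability at least $1-4e^{-\epsilon^2M/1024}$ both are within $\epsilon m/32$ of their means. In this case $|4\,\mc(G_{1/2})-\mc(G)|\leq\epsilon m/4$ and $|4e(G_{1/2})-m|\leq\epsilon m/8$, so the two ratios differ by at most $3\epsilon/8$.
\end{proof}

For Theorem \ref{theo:main} we need two claims. In both, $\cV$ ignores the colors of the edges and uses $q$ colors, and the implied constants depend only on $T$ and $L$.

\begin{claim}\label{clm:step}
If $\rho\in[1/4,1]$ then $\E|\val_{\cV}(G_\rho)-\val_{\cV}(G)|=O(q^t\eta(G))$.
\end{claim}

\begin{claim}\label{clm:all}
If $m\geq 1$ and $0<p\leq1$ then $\E|\val_{\cV}(G_p)-\val_{\cV}(G)|=O(q^t(p\bar d)^{-1/2})$.
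\end{claim}

\begin{proof}[Proof (of Theorem \ref{theo:main})]
The second assertion is Claim \ref{clm:all}. For the first, we may assume that $p\bar d>1$. Let $D$ and $\cV'$ be given by Lemma \ref{color}, with $\gamma=(p\bar d)^{-c}$ and $c=1/(8Dt+2)$. Apply that lemma to both $G$ and $G_p$, and apply Claim \ref{clm:all} to $\cV'$. Using Lemma \ref{edges} to bound $\E\,\eta(G_p)$, we obtain
$$
\E|\val_{\cV}(G_p)-\val_{\cV}(G)|=O_{\cV}\bigl(\gamma+\gamma^{-4Dt}(p\bar d)^{-1/2}\bigr)=O_{\cV}(\gamma)\;,
$$
as required.
\end{proof}

\begin{proof}[Proof (of Claim \ref{clm:step})]
We may assume that $\bar d\geq1$. Write $\lab(\phi)$ for the labels seen by the verifier, and apply Lemma \ref{compare}, with $\rho$ in place of $p$, to
$$
F(x)=\sum_{\phi\ \mathrm{injective}}\pi_G(\phi)\sum_{a\in[q]^t}f(\lab(\phi),a)\prod_{i\in[t]}x_{\phi(i),a_i}\;.
$$
This function is affine in each $x_v$, since only injective maps appear. By Lemma \ref{walk}, both $|M-\val_{\cV}(G)|$ and $\E|M_\rho-\val_{\cV}(G_\rho)|$ are $O(\eta(G))$. We can take $c_v=4^t\,t\,\pi(v)$, and then $\sum c_v^2=O(1/\bar d)$ by (\ref{eq:basic}). It remains to show that $\Delta=O(q^t\eta(G))$.

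We use the identity
\begin{equation}\label{eq:telescope}
\prod_{i}(x_i+z_i)-\prod_i x_i=\sum_i z_i\prod_{j<i}(x_j+z_j)\prod_{j>i}x_j\;.
\end{equation}
It writes $F(x^\sigma+Z)-F(x^\sigma)$ as a sum of $O(q^t)$ terms, one for each $i\in[t]$, each $a\in[q]^t$ and each pattern of labels $\Lambda$, of the form
$$
f(\Lambda,a)\sum_{\phi\ \mathrm{injective},\ \lab(\phi)=\Lambda}\pi_G(\phi)\,Z_{\phi(i),a_i}\prod_{j\neq i}y_j(\phi(j))\;.
$$
The functions $y_j$ depend on $\sigma$ and $Z$, but always $|y_j|\leq5$ and $|Z_{v,a}|\leq4$. By Lemma \ref{walk}, adding the non-injective maps changes the term by $O(\eta(G))$.

Now condition on $\phi(i)=v$. The $\ell\geq1$ branches of $T$ at $i$ and the other components of $T$ are independent, and each branch starts at a uniformly random neighbor of $v$. The term therefore becomes
$$
5^t\sum_v\pi(v)\,\theta_v\,\xi_{v,a_i}\prod_{j=1}^{\ell}(P_jg_j)(v)
$$
for some functions $g_j:V\to[-1,1]$. Here $E_j$ is the set of edges with the label that $\Lambda$ prescribes for the $j$-th edge at $i$, and $\theta_v$ is $s_v/4$ if $v$ has the label prescribed for $i$ and $0$ otherwise. The factors that do not depend on $v$ are absorbed into $g_1$. Since $\theta$ is independent of the signs, Lemma \ref{product} shows that the expected supremum of this expression over all choices of the $g_j$ is $O(\eta(G))$.
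\end{proof}

\begin{proof}[Proof (of Claim \ref{clm:all})]
For $p\geq1/4$ this follows from Claim \ref{clm:step}. Otherwise put $J=\lfloor\log_2(1/p)\rfloor$ and $\rho=p^{1/J}\in[1/4,1/2]$, and obtain $G_p$ by sampling $J$ times at rate $\rho$. After $j$ rounds the graph is distributed as $G_{\rho^j}$. By Claim \ref{clm:step} and Lemma \ref{edges}, the expected total change in the value is $O(q^t)\sum_{j<J}(\rho^j\bar d)^{-1/2}=O(q^t(p\bar d)^{-1/2})$.
\end{proof}

We move on to the limits of Theorem \ref{theo:main}.

\begin{proof}[Proof (of Theorem \ref{theo:cycle})]
For $S\subseteq[d]$ let $\Had(S)=(|S\cap R|\bmod 2)_{R\subseteq[d]}$. Two distinct strings of this form differ in half of their positions. Apply Lemma \ref{pcp} to
$$
{\cal L}=\bigl\{(\Had(\{v\}),\Had(S)):\ v\in S\subseteq[d],\ |S|\leq 2d/3\bigr\}\;.
$$
Write $U=X_1\cup X_2\cup Y$, where $X_1$ and $X_2$ index the two halves of a string in ${\cal L}$. Repeat the list of constraints until its length $Q$ is at least $d|U|$.

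The graph $G$ has $d$ {\em hubs}, identified with $[d]$, $d$ {\em copies} of each variable, and a {\em test} for each constraint in the list. Every hub is joined to all the copies and tests, and every test is joined to all the copies of its two variables. The minimum degree is at least $d$, the tests have degree $3d$, and $m\leq 4dQ$. The label of a vertex says whether it is a hub, a copy of a variable of $X_1$, $X_2$ or $Y$, or a test, and in the last case it also specifies the constraint as a subset of $\Sigma^2$. The label of an edge from a test to a copy says whether this is the first or the second variable. The label of an edge from a hub $v$ to a copy of $u\in X_1$ is the bit $\Had(\{v\})_u$. The number of labels does not depend on $d$.

We read the color of a vertex as a bit and the color of an edge as an element of $\Sigma$. For a hub $v$ and a copy $x$ of a variable $u$, let $a(v,x)$ be the label of $vx$ if $u\in X_1$, the color of $x$ if $u\in X_2$, and the color of $vx$ if $u\in Y$. The verifier accepts unless the center of the star is mapped to a test, its leaves are mapped, in order, to a hub $v$ and to copies $x,y$ of the first and second variables of the test, and $(a(v,x),a(v,y))$ violates the constraint.

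Let $S$ be the set of hubs in $G_{1/2}$. With probability tending to $1$ we have $|S|\leq 2d/3$ and $G_{1/2}$ has an edge. In this case color the copies of $X_2$ according to $\Had(S)$, and color the edges at each $v\in S$ according to a satisfying extension of $(\Had(\{v\}),\Had(S))$. This certificate is always accepted.

Now fix any certificate for $G$. With probability at least $\frac38\cdot\frac1{27}=\frac{1}{72}$ the images of the four vertices have the types listed above, and then the test, the hub and the two copies are uniformly random. Equivalently, we may first choose one random copy of every variable, and then choose a random hub and a random test. The chosen copies of $X_2$ spell a string $z$ that does not depend on the hub. There is at most one $S$ with $|S|\leq 2d/3$ for which $z$ has relative distance less than $1/4$ from $\Had(S)$. For every hub $v$ outside this set (and for every hub, if there is no such set), $(\Had(\{v\}),z)$ has relative distance at least $1/8$ from ${\cal L}$. So the verifier rejects with probability at least $\frac1{72}\cdot\frac13\cdot\frac{\delta_0}{8}$.
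\end{proof}

\begin{proof}[Proof (of Theorem \ref{theo:hyper})]
For the first item, put $\beta=\epsilon/(2r(3q)^r)$, let $A$ be an integer with $A\geq 8r^2/\beta$ and $2^r\sqrt{2r/A}\leq\epsilon/2$, and put $\gamma=\beta/2A$. Order each edge, and apply Lemma \ref{compare} with $p=1/2$ to
$$
F(x)=\sum_e\sum_{a\in[q]^r}f_e(a)\prod_{l=1}^r x_{e_l,a_l}\;.
$$
As $H$ is thin, its degrees are at most $2n$. So with $c_v=2^rd(v)$ we get $(\sum c_v^2)^{1/2}\leq 2^r\sqrt{2rnm}\leq\epsilon m/2$. By (\ref{eq:telescope}), $F(x^\sigma+Z)-F(x^\sigma)$ is a sum of $rq^r$ terms of the form
$$
\sum_e f_e(a)\,Z_{e_j,a_j}\prod_{l\neq j}y_l(e_l),\qquad |y_l|\leq3\;.
$$
Condition on the numbers $s_v\leq2$. The expected maximum of such a term is at most $3^r$ times an expression as on the left of (\ref{eq:rad}), with the $j$-th vertex of each edge placed first. Since $\lfloor m/n\rfloor>K_{r-1}(An,\gamma)$, Lemma \ref{code} shows that this expression is less than $\beta m$. Hence $\Delta\leq r(3q)^r\beta m=\epsilon m/2$, and the first item follows.

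For the second item, take a code as in Definition \ref{def:code} and a prime $n<P\leq 2n$. The vertices of $H$ are the elements of $[n]\times\mathbb{Z}_P$ and $2k$ hubs $h_i^+,h_i^-$. For every $i\in[k]$, $e\in M_i$, $z\in\mathbb{Z}_P$ and each choice of sign, we add the edge
$$
\{h_i^{\pm}\}\cup\{(u,z+iu):u\in e\}\;.
$$
The variables take the values $\pm1$, and the constraint of this edge is $\frac12\bigl(1\pm\chi_i(e)\prod_{u\in e}\sigma(u,z+iu)\bigr)$. Any two vertices of an edge determine $i$, and then $e$ and $z$, so $H$ is thin. It has $N=nP+2k\leq 2nP\leq 4n^2$ vertices. By (\ref{eq:code}), the number of edges satisfies $\gamma kN\leq 2P\gamma kn\leq m\leq 2Pkn$. The constraints come in pairs which sum to $1$, so $\opt(H)=m/2$.

Let $b_i$ be the sign of $w_{h_i^+}-w_{h_i^-}$, chosen at random if this difference is $0$. Then $b$ is uniform and $\E(w_{h_i^+}-w_{h_i^-}\mid b)=b_i$. Use the assignment $\sigma(u,z)=C(b)_u$. The weights of the vertices $(u,z)$ have mean $1$ and are independent of each other and of the hubs, so (\ref{eq:code}) gives
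$$
2^r\,\E\,\opt(H_{1/2})\geq\frac m2+\frac P2\,\gamma kn\geq\opt(H)+\frac{\gamma m}{4}\;.
$$

For $r=3$ we need the well-known fact that $K_2$ is logarithmic (see \cite{KW}). The Hadamard code $C(b)_R=\prod_{i\in R}b_i$, with $M_i$ consisting of the pairs $\{R,R\triangle\{i\}\}$, shows that $K_2(2^k,1/2)\geq k$. Conversely, if $A_i$ is the signed adjacency matrix of $M_i$, then the left side of (\ref{eq:code}) is at most $\frac n2\E\|\sum b_iA_i\|\leq\frac n2\sqrt{2k\ln(2n)}$. Hence $K_2(n,\gamma)\leq\ln(2n)/2\gamma^2$.
\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proofs of Lemmas \ref{contract} and \ref{compare}}\label{subsec:compare}

\begin{proof}[Proof (of Lemma \ref{contract})]
By Jensen's inequality, $\|a\|_\infty\leq\E|\langle\bxi,a\rangle|$ for every $a\in\R^q$. Therefore
\begin{align*}
2\,\E\sup(B+\xi H)&=\sup_{\tau,\tau'}\bigl(B(\tau)+B(\tau')+H(\tau)-H(\tau')\bigr)\\
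&\leq\E\sup_{\tau,\tau'}\bigl(B(\tau)+B(\tau')+|\langle\bxi,h(\tau)-h(\tau')\rangle|\bigr)\;.
\end{align*}
The absolute value can be dropped, as $\tau$ and $\tau'$ may be exchanged. What remains is $\E\sup(B+\langle\bxi,h\rangle)+\E\sup(B-\langle\bxi,h\rangle)$, and these two terms are equal.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{compare})]
We replace $w_vx^\sigma_v$ by $x^\sigma_v+Z_v$ for one vertex $v$ at a time, and show that the expected maximum never decreases. Condition on the random variables of all the other vertices, and let $\tau$ be the restriction of $\sigma$ to these vertices. As a function of $x_v$, we can write $F=R(\tau)+\langle h(\tau),x_v\rangle$. Put $H=\max_a h_a$ and $B=R+H$.

Since $w_v\geq0$, the maximum before the replacement is $\max_\tau(B+(w_v-1)H)$. We have $\E w'_v=1$, and $w_v-w'_v$ is distributed as $\xi s_v$. So Jensen's inequality and Lemma \ref{contract}, applied to $s_vH$ and $s_vh$, give
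$$
\E\max_\tau\bigl(B+(w_v-1)H\bigr)\leq\E\max_\tau\bigl(B+\xi s_vH\bigr)\leq\E\max_\tau\bigl(B+\langle Z_v,h\rangle\bigr)\;.
$$
The right side is the expected maximum after the replacement. Once all the vertices are treated, we have $\E M_p\leq\E\max_\sigma F(x^\sigma+Z)\leq M+\Delta$.

Now let $\sigma^*$ attain $M$ and put $Y=F(wx^{\sigma^*})$. Then $Y\leq M_p$, and $\E Y=M$ because $F$ is affine in each variable. Hence $M\leq\E M_p$, and
$$
\E|M_p-M|\leq\E(M_p-Y)+\E|Y-M|\leq\Delta+\sqrt{\mathrm{Var}(Y)}\;,
$$
which gives the last assertion.
\end{proof}

\subsection{Proofs of Lemmas \ref{edges}, \ref{walk} and \ref{product}}\label{subsec:walks}

\begin{proof}[Proof (of Lemma \ref{edges})]
We may assume that $p\bar d\geq1$. The variance of $e(G_p)$ is at most $p^2m+p^3\sum d(v)^2\leq p^2m+2p^3mn$. As $m\geq\bar d^2/2$, the variance of $e(G_p)/(p^2m)$ is at most $2/(p\bar d)^2+4/(p\bar d)\leq 6/(p\bar d)$. This proves the first bound. It follows that $e(G_p)\geq p^2m/2$ except with probability $6(p\bar d)^{-1/2}$. When this holds, $\eta(G_p)\leq(|V_p|/(p^2m))^{1/2}$, and the expectation of the last quantity is at most $(2/(p\bar d))^{1/2}$.
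\end{proof}

\begin{proof}[Proof (of Lemma \ref{walk})]
Both statements are trivial if $\bar d<4$, so assume otherwise. If $i$ and $j$ lie in different components, then $\Pr(\phi(i)=\phi(j))\leq\max\pi(v)$. If they lie in the same one, let $j'$ be the neighbor of $j$ on the path to $i$. Given $\phi(j')$ and $\phi(i)$, the vertex $\phi(j)$ is a uniformly random neighbor of $\phi(j')$. In both cases (\ref{eq:basic}) gives $\Pr(\phi(i)=\phi(j))\leq1/\bar d$, and the first statement follows.

For the second, note that $\sum\pi_{G_\rho}\leq1$ and $\E\sum\lambda\leq1$. It therefore suffices to show that $\E\sum_\phi\min\{\pi_{G_\rho}(\phi),\lambda(\phi)\}\geq1-O_t(\eta(G))$. This expectation equals
$$
\sum_{\phi\ \mathrm{injective}}\pi_G(\phi)\ \E\min\{1,Q_\phi\}\;,
$$
where $Q_\phi=\rho^t\,\pi_{G[S]}(\phi)/\pi_G(\phi)$ and $S=V_\rho\cup\phi([t])$. By (\ref{eq:pi}), $1/Q_\phi$ is a product of $t-\kappa$ factors. The factor $e(G[S])/(\rho^2m)$ appears $\kappa$ times, and the factor $d_{G[S]}(v)/(\rho\, d(v))$ with $v=\phi(i)$ appears $\deg_T(i)-1$ times. We have $\min\{1,Q_\phi\}\geq1-\sum_X(X-1)_+$, where $X$ runs over these factors.

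Since $e(G[S])\leq e(G_\rho)+tn$, Lemma \ref{edges} gives $\E(X-1)_+=O_t(\bar d^{-1/2})$ for a factor of the first kind. Since $d_{G[S]}(v)$ is at most $t$ plus a binomial variable with parameters $d(v)$ and $\rho$, we get $\E(X-1)_+=O_t(d(v)^{-1/2})$ for a factor of the second kind. By (\ref{eq:basic}), this averages over $\phi$ to $O_t(\bar d^{-1/2})$. Together with the first statement, this completes the proof.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{product})]
The function $z\mapsto\prod_jz_j$ is $\ell$-Lipschitz on $[-1,1]^\ell$ with respect to $\|\cdot\|_\infty$. Applying Lemma \ref{contract} once for each vertex, we bound the left side by
$$
\ell\;\E\sup_{g_1,\ldots,g_\ell}\sum_{j}\sum_v\pi(v)\,\theta_v\,\xi_{v,j}\,(P_jg_j)(v)
=\frac{\ell}{2m}\sum_j\sum_u\E\,\Bigl|\sum_{v:uv\in E_j}\theta_v\,\xi_{v,j}\Bigr|
\leq\frac{\ell^2}{2m}\sum_u\sqrt{d(u)}\;,
$$
and the result follows from (\ref{eq:basic}).
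\end{proof}

\subsection{Proof of Lemma \ref{color}}\label{subsec:color}

Let $\mathcal{S}\subseteq\R^k$ be the simplex of distributions on $[k]$, and let $\Pi$ be the Euclidean projection onto $\mathcal{S}$. A {\em pattern} $\Lambda$ gives a label and a color to every vertex and edge of $T$. Let $I$ be the set of pairs $\alpha=(\Lambda,ij)$ of a pattern and an edge of $T$, and put $D=|I|$. Given a label $\mu$ and two vectors $z=(a_\alpha,b_\alpha)_{\alpha\in I}$ and $z'=(a'_\alpha,b'_\alpha)_{\alpha\in I}$ in $[0,1]^{2D}$, define $\Gamma(\mu,z,z')\in\R^k$ by
$$
\Gamma_l(\mu,z,z')=\frac12\sum_{\alpha}\bigl(a_\alpha b'_\alpha+a'_\alpha b_\alpha\bigr)\;,
$$
where the sum is over those $\alpha=(\Lambda,ij)$ for which $\Lambda$ gives $ij$ the label $\mu$ and the color $l$. This expression is symmetric in $z$ and $z'$.

A color of $\cV'$ is a color of $\cV$ together with a vector $z\in[0,1]^{2D}$ whose entries are multiples of $\gamma^2$. There are at most $k(2/\gamma^2)^{2D}$ of these. For each edge $ij$ of $T$, the verifier $\cV'$ independently draws a color from $\Pi(\Gamma(\mu,z,z')/\gamma)$, where $\mu$ is the label of $\phi(i)\phi(j)$ and $z,z'$ are the vectors at its ends. It then decides as $\cV$ does.

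Given a certificate for $\cV'$, color the edges of $G$ independently by the same rule. For injective $\phi$, the two verifiers then accept with the same probability on average. So Lemma \ref{walk} gives $\val_{\cV}(G)\geq\val_{\cV'}(G)-t^2\eta(G)$.

For the other direction, assume that $m\geq1$ and fix the colors of the vertices in an optimal certificate for $\cV$. For $W:E(G)\to\mathcal{S}$, let $\Phi(W)$ be the acceptance probability when each edge $ij$ of $T$ independently receives a color from $W(\phi(i)\phi(j))$. This is a polynomial in $W$, with one summand for each pattern. Choose $W$ to maximize
$$
\Phi(W)-\frac{\gamma}{2m}\sum_{e\in E(G)}\|W(e)\|_2^2\;.
$$
The optimal certificate is one of the candidates, so $\Phi(W)\geq\val_{\cV}(G)-\gamma$.

Differentiating $\Phi$ at $W$ by the product rule gives one term for each $\alpha=(\Lambda,ij)\in I$. In this term the pair $(\phi(i),\phi(j))=(u,v)$ is a uniformly random oriented edge, and given this pair, the two sides of $ij$ and the other components of $T$ are independent. So the conditional expectation of the factors not belonging to $ij$ has the form $a_\alpha(u)b_\alpha(v)$, with $a_\alpha,b_\alpha:V\to[0,1]$. Put $z_v=(a_\alpha(v),b_\alpha(v))_{\alpha\in I}$. We have shown that the gradient of $\Phi$ with respect to $W(uv)$ is $\frac1m\Gamma(\mu,z_u,z_v)$, where $\mu$ is the label of $uv$.

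By the maximality of $W$, we have $\langle\Gamma(\mu,z_u,z_v)-\gamma W(uv),\,y-W(uv)\rangle\leq0$ for every $y\in\mathcal{S}$. This says exactly that
$$
W(uv)=\Pi\bigl(\Gamma(\mu,z_u,z_v)/\gamma\bigr)\;.
$$
Round the entries of every $z_v$ down to multiples of $\gamma^2$. This gives a certificate for $\cV'$, whose acceptance probability is $\Phi(W')$, where $W'$ is defined by the same formula from the rounded vectors. Rounding moves $\Gamma$ by at most $2D\gamma^2$, and $\Pi$ is $1$-Lipschitz, so $\|W(e)-W'(e)\|_1\leq 2D\sqrt k\,\gamma$ for every $e$. Hence $\val_{\cV'}(G)\geq\Phi(W)-2tD\sqrt k\,\gamma\geq\val_{\cV}(G)-O_{\cV}(\gamma)$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{code}}\label{subsec:code}

The left side of (\ref{eq:rad}) is convex in each $c_e$, so we may assume that $c_e=\pm1$. Call a pair $x=(l,u)$ with $2\leq l\leq r$ and $u\in V$ a {\em point}. We say that $e$ passes through $x$ if $e_l=u$, and write $\deg(x)$ for the number of such edges. Put $k=\lfloor m/n\rfloor$. Then $m/k\leq2n$, and $k\leq n$ because $H$ is thin.

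Choose $g:V\to[k]$ uniformly at random, and let the {\em class} of $e$ be $g(e_1)$. Suppose that $e$ passes through $x$. At most two edges through $x$ have first vertex $e_1$, and each of the others has the same class as $e$ with probability $1/k$. So the expected number of edges through $x$ in the class of $e$ is at most $\mu_x=2+\deg(x)/k$. Call $e$ {\em bad} if for one of its points this number exceeds $2r\mu_x/\beta$. By Markov's inequality, we can fix $g$ so that at most $\beta m/2$ edges are bad. Delete them. The left side of (\ref{eq:rad}) is still at least $\beta m/2$.

Replace each point $x$ by $\lfloor 2r\mu_x/\beta\rfloor$ copies, and route the remaining edges through these copies so that no two edges of one class share a copy. Allowing different values at different copies can only increase the maximum in (\ref{eq:rad}). The number of copies is at most
$$
\frac{2r}{\beta}(r-1)\Bigl(2n+\frac mk\Bigr)\leq\frac{8r^2}{\beta}\,n\leq An\;,
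$$
and we add unused ones to make it exactly $An$. The $i$-th class is now a matching $M_i$ of $(r-1)$-sets of copies.

If $\xi'\in\{\pm1\}^V$ and $b\in\{\pm1\}^k$ are uniform and independent, then $\xi_v=\xi'_v\,b_{g(v)}$ is uniform. So we can fix $\xi'$ in such a way that, with $\chi_i(e)=c_e\,\xi'_{e_1}$,
$$
\E_b\max_{y\in[-1,1]^{An}}\sum_{i=1}^k b_i\sum_{e\in M_i}\chi_i(e)\prod_{x\in e}y_x\geq\frac{\beta m}{2}\geq\frac{\beta}{2A}\cdot k\cdot An\;.
$$
The sum is affine in each $y_x$, so the maximum is attained at some $C(b)\in\{\pm1\}^{An}$. This map $C$ satisfies (\ref{eq:code}) with length $An$ and $\gamma=\beta/2A$. \hfill$\blacksquare$

\end{document}
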